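\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\one}{\mathbf 1}
\newcommand{\qs}{\mathsf q}
\newcommand{\ts}{\mathsf t}
\newcommand{\ps}{\mathsf s}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\SSS}{\mathcal S}
\newcommand{\wa}{\mathbf a}
\newcommand{\ww}{\mathbf w}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Spin link homology and nonorientable cobordisms}
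\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodish, Elias and Rose defined spin link homology by means of an involution on $\Lambda^n$-colored $\mathfrak{sl}_{2n}$ Khovanov--Rozansky homology. Their invariant is an isomorphism class of vector spaces, attached to an oriented link, in characteristic different from $2$. We prove that for every $n$ it is defined over $\Z$, is independent of orientations up to shift, and is functorial up to sign for all link cobordisms, orientable or not. Oriented cobordisms act strictly and commute with the involution. A nonorientable cobordism can exchange the two eigenspaces, according to its normal Euler number. We also obtain a strictly functorial theory over $\F_2$, with the same Euler characteristic, whose value on the unknot has the dimension $2^n$ of the spin representation.
\end{abstract}

\maketitle

\section{Introduction}

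The link homologies of type $A$ \cite{Kh1,KR,Wu} carry much more information than their graded dimensions. They are defined over the integers, and oriented link cobordisms act on them \cite{ETW}. When a link is colored by a self-dual representation, its quantum invariant does not depend on an orientation, and one may hope that the cobordisms need none either. This is true of Khovanov homology \cite{Kh2,BN}, which has accordingly been used to study nonorientable surfaces \cite{Ba,LS}.

The spin representation of $\mathfrak{so}_{2n+1}$ is self-dual. Bodish, Elias and Rose approach its link polynomial by folding. Their main theorem \cite[Theorem 1.1]{BER} provides, over a field in which $2\neq0$, an involution $\tau$ of $\Lambda^n$-colored $\mathfrak{sl}_{2n}$ homology whose bigraded eigenspaces are link invariants up to isomorphism. The pair of eigenspaces is \emph{spin link homology}. They also identify the graded trace of $\tau$ with the normalized spin-colored polynomial for $n\le3$, and conditionally for larger $n$. The construction uses closed braids and Markov's theorem, so it depends on an orientation and does not treat cobordisms. In this paper we upgrade their invariant to an integral functor on unoriented cobordisms.

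\subsection{The main theorem}

Let $G=\{1,\tau\}$, and let $\mathcal D$ be the bounded derived category of finitely generated graded $\Z[G]$-modules. Write $\ts$ and $\qs$ for the homological and internal shifts, and $\ps$ for tensoring with the sign representation.

Links lie in $\R^3$ and are oriented, but the orientation serves only to fix gradings. A \emph{cobordism} is any smooth compact surface $\Sigma\subset\R^3\times[0,1]$ between two links. It need not be orientable. Its normal Euler number $e(\Sigma)$ is even; see \S\ref{ss:movies}.

\begin{thm}[Theorems \ref{thm:derived} and \ref{thm:compare}, Example \ref{ex:trefoil} and Corollary \ref{cor:sign}]\label{thm:main}
For every $n\geq1$ there are objects $C(L)\in\mathcal D$ with the following properties.
\begin{enumerate}
\item If $L$ is a closed braid, then $C(L)$ is the integral $\Lambda^n$-colored $\mathfrak{sl}_{2n}$ complex of $L$, and $\tau$ acts by the involution of \cite{BER}.
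\item Every cobordism $\Sigma$ from $L_0$ to $L_1$ induces a morphism
\begin{equation}\label{eq:degree}
C(\Sigma)\colon\ \qs^{-n^2\chi(\Sigma)}\Big(\ts^{n}\,\qs^{-n(2n+1)}\,\ps^{\binom n2}\Big)^{e(\Sigma)/2}C(L_0)\longrightarrow C(L_1)
\end{equation}
in $\mathcal D$. Up to sign, it depends only on the isotopy class of $\Sigma$ relative to the boundary, and it respects identities and composition.
\item If $\Sigma$ is an oriented cobordism, then the underlying chain map agrees, up to sign and homotopy, with that of Ehrig--Tubbenhauer--Wedrich \cite{ETW}. Their maps therefore commute with $\tau$ on homology. In particular, spin link homology over any commutative $\Z[\frac12]$-algebra is a strict functor on oriented cobordisms.
\item The M\"obius band bounding the trefoil induces a nonzero map for every $n$. If $n$ is odd, then no choice of signs in (2) gives a strict functor.
\end{enumerate}
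\end{thm}

Thus $\Sigma$ exchanges the eigenspaces of $\tau$ when $n\equiv2,3\pmod4$ and $e(\Sigma)\equiv2\pmod4$, and preserves them otherwise. Applying (2) to a product cobordism shows that reversing a sublink $L'\subset L$ only shifts $C(L)$, by $(\ts^n\qs^{-n(2n+1)})^{2\operatorname{lk}(L',L\smallsetminus L')}$.

\subsection{A smaller theory in characteristic two}

The spin link homology of the unknot has total dimension $\binom{2n}{n}$. The dimension $2^n$ of the spin representation appears only as the difference of the dimensions of the two eigenspaces; see also the discussion in \cite[\S8.3.5]{Ag}. The integral involution lets us remove the excess.

\begin{thm}[\S\ref{ss:Tate}]\label{thm:Tate}
The Tate hypercohomology $\widehat H(L)=\widehat H^0(G;C(L))\oplus\widehat H^1(G;C(L))$ is a finite-dimensional $\Z\times\Z/2$-graded vector space over $\F_2$. It is strictly functorial for all cobordisms, and its graded Euler characteristic is
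\[
\sum_{i,j}(-1)^iq^j\operatorname{Tr}\big(\tau\mid H^{i,j}(C(L)\otimes\Q)\big).
\]
For the unknot it has dimension $2^n$ and is purely even.
\end{thm}

\subsection{Relationship to existing work}

The symmetry $\tau$ and its action on Rickard complexes come from \cite{BER}. The decategorified theory has since been developed in \cite{BER2}. We model caps and cups with strands labeled $0$ and $2n$, following Cautis \cite{Ca}. The verification of movie moves by rank-one morphism groups is the method of Khovanov \cite{Kh2} and Bar-Natan \cite{BN}. For $n=1$, the bidegree in \eqref{eq:degree} is the known one \cite{Ba,LS}, up to conventions. The comparison in (3) uses Hughes's theorem on braided cobordisms \cite{Hu}. Passing to Tate cohomology is a standard device of Smith theory; see \cite{SS,Tr} for related uses.

Two questions are not settled here. We do not address the identification of the trace of $\tau$ with the spin polynomial for $n\geq4$, and we use none of the conjectures of \cite{BER}. We also do not decide whether the sign ambiguity in (2) can be removed for even $n$.

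Sections \ref{s:conv} and \ref{s:back} contain conventions and background. We define a complex for unoriented diagrams in \S\ref{s:bracket}, its cobordism maps in \S\ref{s:maps}, and its involution in \S\ref{s:inv}. Section \ref{s:compare} compares these with \cite{BER,ETW}, and \S\ref{s:cons} gives the consequences.

\section{Conventions}\label{s:conv}

\subsection{Gradings}

Fix $n\geq1$, and put $N=2n$ and $\kappa=\binom n2$. We work over $\Z$. Complexes are bounded and cohomologically graded, the shifts $\ts$ and $\qs$ raise degrees, and the Koszul sign rule is in force. For two complexes, $\Hom$ denotes the bigraded morphism complex.

Let $\A=H^*(\mathrm{Gr}_n(\mathbb C^{2n});\Z)$. It has a basis of Schur classes indexed by partitions in an $n\times n$ box. Transposition of partitions fixes the unit and the point class, which span the extreme degrees $0$ and $2n^2$. When the part of a graded group in its lowest or highest $\qs$-degree is $\Z$, we call a generator the \emph{lowest} or \emph{highest class}.

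\subsection{Diagrams and movies}\label{ss:movies}

A \emph{diagram} is a composable word in crossings $\sigma_i^{\pm1}$, caps $\cap_i$ and cups $\cup_i$, with an even number of strands at each level. In a product $AB$, the factor $A$ is on top. Put $U_i=\cup_i\cap_i$. A \emph{closure} of $T$ is any diagram $ATB$ without endpoints.

A \emph{movie} is a sequence of diagrams related by the following \emph{elementary moves} on subwords, or by their upside-down versions.
\begin{itemize}
\item \emph{Planar moves:} exchanging the heights of distant letters, the zigzag $\cap_{i\pm1}\cup_i\leftrightarrow1$, and the pitchfork $\cap_i\sigma_{i+1}^{\pm1}\leftrightarrow\cap_{i+1}\sigma_i^{\mp1}$.
\item \emph{Reidemeister moves:} $\cap_i\sigma_i^{\pm1}\leftrightarrow\cap_i$ (R1), $\sigma_i^{\pm1}\sigma_i^{\mp1}\leftrightarrow1$ (R2), and the three-strand braid relations (R3).
\item \emph{Morse moves:} birth and death $1\leftrightarrow\cap_i\cup_i$, and the saddles $1\leftrightarrow U_i$.
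\end{itemize}
The first two kinds are \emph{isotopy moves}. Every cobordism between generic links has a movie. Two movies describe isotopic cobordisms exactly when they are related by the movie moves of Carter--Rieger--Saito \cite{CRS}, which are reproduced in \cite{Kh2}.

For an oriented closed diagram, let $c_\pm$ be the numbers of positive and negative crossings, where $\sigma_i$ is positive when both strands point up. Orient the frames of a movie of $\Sigma$ consistently across isotopy moves. Allow the orientation to change at Morse moves, and once more at the end so as to match $L_1$. Then
\begin{equation}\label{eq:euler}
e(\Sigma)=\sum_{\text{these changes}}\big(\text{writhe before}-\text{writhe after}\big)
\end{equation}
is the normal Euler number relative to the Seifert framings; cf.\ \cite{LS}. This formula fixes our sign convention. Each summand is even, and $e(\Sigma)=0$ for an oriented cobordism.

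\section{Background on the Schur quotient}\label{s:back}

\subsection{Foams and Rickard complexes}

Let $\SSS$ be the $N$-bounded categorified Schur quotient $\check{\SSS}_q^{\le N}(\mathfrak{gl}_M)$ of \cite[Definition 9.6]{BER}, over $\Z$, with $M$ varying. Its nonzero objects are the weights $\wa\in\{0,\dots,N\}^M$. Its $1$-morphisms are generated by $\EE_i^{(r)}$ and $\FF_i^{(r)}$, which are biadjoint up to shift. Juxtaposition is written $\boxtimes$. The groups of $2$-morphisms are free of finite rank \cite[Proposition 9.10]{BER}.

There is a $2$-functor from $\SSS$ to non-equivariant $\mathfrak{gl}_N$ foams, sending $1$-morphisms to ladder webs \cite{QR,RW}.

\begin{lem}\label{lem:foam}
This $2$-functor is bijective on $2$-morphisms.
\end{lem}

\begin{proof}
By adjunction it suffices to treat $\Hom(\one_\wa,Y)$. The annular evaluation algorithm in the proof of \cite[Proposition 9.10]{BER} reduces this to the groups $\End(\one_{\mathbf b})$. It uses only adjunctions and direct sum decompositions, which the $2$-functor preserves. On both sides, $\End(\one_{\mathbf b})$ is the tensor product of the integral cohomology rings of the Grassmannians $\mathrm{Gr}_{b_i}(\mathbb C^N)$.
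\end{proof}

The Rickard complex $\mathsf R(\sigma_i)\one_\wa$ has terms $(\qs^{-1}\ts)^j\FF_i^{(a_i-j)}\EE_i^{(a_{i+1}-j)}\one_\wa$ for $j\geq0$. The complex $\mathsf R(\sigma_i^{-1})\one_\wa$ has the same terms with inverse shifts. In the integral foam category these complexes are mutually inverse and satisfy the braid relations. They also satisfy the fork-slide and fork-twist relations
\begin{gather}
\EE_i^{(r)}\,\mathsf R(\sigma_{i+1}^{\pm1}\sigma_i^{\pm1})\simeq\mathsf R(\sigma_{i+1}^{\pm1}\sigma_i^{\pm1})\,\EE_{i+1}^{(r)},\label{eq:slide}\\
\EE^{(n)}\,\mathsf R(\sigma^{\pm1})\one_{(n,n)}\simeq\qs^{\pm n^2}\EE^{(n)}\one_{(n,n)},\label{eq:twist}
\end{gather}
and their reflections. See \cite[\S4]{QR}, and for integrality \cite[Proposition 4.10]{QR} and \cite{ETW}. By Lemma \ref{lem:foam}, all of these equivalences hold in $\SSS$.

Put $X^{(j)}=\FF^{(j)}\EE^{(j)}\one_{(n,n)}$. The groups $\Hom(X^{(j)},X^{(j')})$ are nonnegatively graded, and $\End^0(X^{(j)})=\Z$ for $0\le j\le n$ \cite[Remark 8.3 and Lemma 10.9]{BER}.

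\subsection{The symmetry}

The $2$-automorphism $\tau$ of \cite[\S6 and Lemma 10.2]{BER} replaces each label $a$ by $N-a$ and exchanges $\EE_i^{(r)}$ with $\FF_i^{(r)}$. It transposes the Schur classes in $\End(\one_\wa)$.

By \cite[Lemma 10.11 and Definition 10.14]{BER}, there are isomorphisms of complexes
\begin{equation}\label{eq:BER}
\tau\big(\mathsf R(\sigma^{\pm1})\one_{(n,n)}\big)\cong\mathsf R(\sigma^{\pm1})\one_{(n,n)}
\end{equation}
that are the identity on the term $X^{(0)}=\one$. These define the involution of \cite{BER} on $\Hom(\one,\mathsf R(\beta))$, for a braid $\beta$ labeled $n$. On the term $X^{(n)}$, the isomorphism \eqref{eq:BER} is $(-1)^{\binom{n+1}2}$ times a sideways crossing. With respect to the sideways crossing itself, $\tau$ acts on the unit $\one\to X^{(n)}$ by $(-1)^n$; this is the case $k=n$ in the proof of \cite[Theorem 10.32]{BER}. Hence
\begin{equation}\label{eq:kappa}
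\text{with respect to \eqref{eq:BER}, the unit $\one\to X^{(n)}$ has $\tau$-eigenvalue $(-1)^\kappa$.}
\end{equation}
These statements are identities between integral diagrams in torsion-free groups. They hold over $\Q$, and therefore over $\Z$.

On the whole of $\SSS$, the automorphism $\tau$ need not square to the identity. The following substitute is enough for us.

\begin{lem}\label{lem:inner}
There are isomorphisms $\tau^2(Y)\cong Y$ that are natural in $Y$ and compatible with composition of $1$-morphisms.
\end{lem}

\begin{proof}
Work in the categorified quantum group, before taking the quotient. There $\tau^2$ fixes objects, $1$-morphisms, new bubbles and one-colored diagrams \cite[Corollary 6.23]{BER}. For $i\neq j$ it multiplies the crossing $\EE_i\EE_j\one_\wa\to\EE_j\EE_i\one_\wa$ by a sign $v_{ij}(\wa)$. The quadratic KLR relation gives $v_{ij}=v_{ji}$. So $v$ is a $2$-cochain on the cubical complex whose vertices are the weights and whose edges are given by the simple roots.

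The cubic relation for three distinct colors says that $v$ is a cocycle. Each component of the cubical complex is a Euclidean space, so $v$ is the coboundary of signs $u_i(\wa)$ on the edges. Assign $u_i(\wa)$ to $\EE_i\one_\wa$ and to its adjoint, and extend multiplicatively to words. Conjugation by these signs agrees with $\tau^2$ on all generating $2$-morphisms. This is the required isomorphism. It passes to divided powers and to the quotient.
\end{proof}

\section{A bracket for unoriented diagrams}\label{s:bracket}

\subsection{Trivial strands}

Call the labels $0$ and $N$ \emph{trivial}. If $a_i$ or $a_{i+1}$ is trivial, then both complexes $\mathsf R(\sigma_i^{\pm1})\one_\wa$ are shifts of the single $1$-morphism
\[
s_i\one_\wa=\begin{cases}\FF_i^{(a_i-a_{i+1})}\one_\wa&\text{if }a_i\geq a_{i+1},\\ \EE_i^{(a_{i+1}-a_i)}\one_\wa&\text{if }a_i\le a_{i+1}.\end{cases}
\]
There is no shift if one label is $0$. If the labels are $N$ and $a$, the shift is $(\qs^{-1}\ts)^{\pm a}$.

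Fix a large integer $k$, and consider weights in $\{0,n,N\}^{2k}$ with sum $kN$. A \emph{lift} of a diagram is a composite through such weights, obtained as follows.
\begin{itemize}
\item Replace $\sigma$ by $\mathsf R(\sigma)$, and $\sigma^{-1}$ by $(\qs^{-1}\ts)^n\mathsf R(\sigma^{-1})$, on adjacent labels $(n,n)$.
\item Replace a cap by $\EE^{(n)}\one_{(n,n)}$ or $\FF^{(n)}\one_{(n,n)}$.
\item Replace a cup by $\FF^{(n)}\one_{(N,0)}$ or $\EE^{(n)}\one_{(0,N)}$.
\item Insert any number of factors $s_i$.
\end{itemize}
The strands of the diagram correspond to the labels $n$.

\begin{lem}\label{lem:lift}
Two lifts of a diagram with the same source and target are homotopy equivalent.
\end{lem}

\begin{proof}
The $s_i$ satisfy the Coxeter relations, and $s_i\one_\wa=\one_\wa$ when $a_i=a_{i+1}$. By Matsumoto's theorem, a product of them depends only on its permutation; the reduction never makes two strands labeled $n$ cross. Two such permutations with the same source and target differ by a permutation of equal trivial labels. After conjugating to a weight in which equal trivial labels are adjacent, that permutation is a product of identity $1$-morphisms. This proves the lemma for the empty word.

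A trivial strand passes across a crossing by the braid relation, and across a cap or cup by \eqref{eq:slide}. In each case the shifts on the two sides agree. The two choices for a cap differ by an $s_i$, because the $\mathfrak{sl}_2$ relations give $\FF^{(N)}\EE^{(n)}\one_{(n,n)}\cong\FF^{(n)}\one_{(n,n)}$ in $\SSS$. The same holds for cups. Thus any two lifts of one letter differ by products of the $s_i$ on either side, and the first paragraph finishes the proof.
\end{proof}

Let $\ww_m=(n,\dots,n,N,0,\dots,N,0)$, with $m$ labels equal to $n$.

\begin{defn}
For a diagram $T$ with $m$ lower and $m'$ upper endpoints, the \emph{bracket} $\br T\colon\ww_m\to\ww_{m'}$ is the composite of
\[
\br{\sigma_i}=\mathsf R(\sigma_i),\quad\br{\sigma_i^{-1}}=(\qs^{-1}\ts)^n\mathsf R(\sigma_i^{-1}),\quad\br{\cap_i}=\pi\,\EE_i^{(n)},\quad\br{\cup_i}=\FF_i^{(n)}\pi^{-1}.
\]
Here $\pi$ is the product of the $s_j$ that moves the pair $(N,0)$ to the right of the remaining labels $n$.
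\end{defn}

The bracket of a crossing occupies homological degrees $0,\dots,n$. Since $X_i^{(n)}\cong\br{U_i}$, its two end terms are shifted brackets of the two smoothings. We call these the \emph{first} and \emph{last resolution}.

The weight $\ww_0$ is equivalent, through the $s_i$, to $(N,\dots,N,0,\dots,0)$, which is killed by every $\EE_i$. So each $1$-endomorphism of $\ww_0$ is a sum of shifts of the identity. For a closed diagram $D$, we therefore identify $\br D$ with the complex $\Hom(\one_{\ww_0},\br D)$ of free graded abelian groups. Stacking closed diagrams gives the tensor product.

Appending another pair $(N,0)$ is fully faithful and commutes with all our constructions. The choice of $k$ is thus immaterial.

\subsection{Invariance}

\begin{prop}\label{prop:inv}
The bracket is invariant up to homotopy equivalence under planar moves and R3. Introducing crossings by an R2 move, a negative R1 move or a positive R1 move shifts it by
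\[
\qs^{-n}\ts^n,\qquad\qs^{n^2},\qquad\qs^{-n(n+1)}\ts^n,
\]
respectively.
\end{prop}

\begin{proof}
By Lemma \ref{lem:lift} we may use any lifts. Distant letters have lifts on disjoint sets of strands, and these commute. For the zigzag,
\[
\EE_2^{(n)}\FF_1^{(n)}\one_{(N,0,n)}\cong\FF_1^{(n)}\EE_2^{(n)}\one_{(N,0,n)}=s_1s_2\one_{(N,0,n)}.
\]
For the pitchfork, \eqref{eq:slide} gives
\[
\br{\cap_1}\,\mathsf R(\sigma_2^{\pm1}\sigma_1^{\pm1})\simeq(\qs^{-1}\ts)^{\pm n}\br{\cap_2},
\]
and we multiply on the right by $\mathsf R(\sigma_1^{\mp1})$. The moves R2 and R3 follow from the braid relations. The move R1 follows from \eqref{eq:twist}, where $\cap\sigma$ is the negative kink. The reflected moves are treated in the same way.
\end{proof}

\begin{lem}\label{lem:ranks}
\leavevmode
\begin{enumerate}
\item We have $\br{\cap_i\cup_i}\cong\qs^{-n^2}\A\otimes\one$. The multiplicity space is the free $\A$-module on the unit of adjunction.
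\item Let $T,T'$ be crossingless diagrams with the same $2r$ endpoints, and suppose that gluing them gives $c$ circles. Then $\Hom(\br T,\br{T'})$ has graded rank $q^{rn^2}{2n\brack n}^c$.
\item If $T$ is a letter or one side of a planar move, then $\br T$ has no nonzero endomorphism of homological degree $-1$ and $\qs$-degree $0$. Hence the equivalences for planar moves are isomorphisms of complexes.
\end{enumerate}
\end{lem}

\begin{proof}
Use Lemma \ref{lem:foam}. Part (1) is the digon decomposition on an edge labeled $N$.

The graded rank of a morphism group is $q^{rn^2}$ times the $\mathfrak{sl}_N$ evaluation of the glued web. Edges labeled $N$ contribute nothing to this evaluation, and each circle labeled $n$ contributes ${2n\brack n}$. This gives (2).

For (3), the same formula shows that the graded rank of the morphisms between two unshifted terms of $\br T$ is a product of graded ranks of groups $\Hom(X^{(j)},X^{(j')})$ and copies of $\A$. So these morphisms have nonnegative degree. The terms in homological degree $j$ carry the shift $\qs^{-j}$, and a homotopy would therefore need degree $-1$.
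\end{proof}

\section{Cobordism maps}\label{s:maps}

To an isotopy move we assign a homotopy equivalence from Proposition \ref{prop:inv}. To the Morse moves we assign the units and counits of the biadjunction between $\br{\cap_i}$ and $\br{\cup_i}$. Births and deaths have $\qs$-degree $-n^2$, and saddles have $\qs$-degree $n^2$. Each map is extended by the identity on the other letters of the diagram.

\begin{defn}
Suppose that the cohomology of $\Hom(\br T,\br{T'})$, in its lowest nonzero $\qs$-degree and summed over all homological degrees, is $\Z$. Then its two generators are called \emph{primitive}.
\end{defn}

Composing with a homogeneous homotopy equivalence preserves primitivity. Call a diagram \emph{simple} if it is isotopic to $\beta T_0\beta'$, where $\beta$ and $\beta'$ are braids and $T_0$ has no crossings and no circles.

\begin{lem}\label{lem:primitive}
The following maps are primitive.
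\begin{enumerate}
\item Any homogeneous homotopy equivalence out of the bracket of a simple diagram.
\item A birth in a simple diagram, and the reverse death.
\item Either saddle between $\beta A\beta'$ and $\beta AU_i\beta'$, and the upside-down versions. Here $\beta,\beta'$ are braids, and $A$ and $AU_i$ have no crossings and no circles.
\end{enumerate}
\end{lem}

\begin{proof}
Braids act invertibly, so we may discard them. By Lemma \ref{lem:ranks}(2), $\End(\br{T_0})$ is nonnegatively graded with degree zero part $\Z\cdot\mathrm{id}$. This gives (1).

For (2), apply Lemma \ref{lem:ranks}(1). The birth is the inclusion of $1\in\A$. By degree, the death is a multiple of the projection onto the point class. The adjunction identity forces this multiple to be $\pm1$.

For (3), Lemma \ref{lem:ranks}(2) with $c=r-1$ shows that the lowest degree is $n^2$ and has rank one. This is the degree of the saddle. After composing with $\cup_i$ from below, the saddle becomes split injective or split surjective between nonzero objects, by the adjunction identities. So it is divisible by no prime.
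\end{proof}

In particular, the map of each elementary move is primitive on the subword that it changes. It is thus determined up to sign and homotopy.

\begin{prop}\label{prop:movie}
Up to sign and homotopy, the map induced by a movie depends only on the isotopy class of the cobordism.
\end{prop}

\begin{proof}
The movie moves of \cite{CRS} are of four kinds.
\begin{enumerate}
\item[(i)] Both sides consist of isotopy moves applied to a simple diagram.
\item[(ii)] Each side consists of isotopy moves and exactly one Morse move. A birth or death occurs beside a simple diagram. At a saddle, the other letters are one crossing (a branch point passes the saddle), two crossings (a sheet passes it), one adjacent cap or cup (a cusp passes it), or one distant letter.
\item[(iii)] A saddle cancels a birth or death.
\item[(iv)] Two elementary moves on disjoint subwords are performed in either order.
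\end{enumerate}
In (i) and (ii), both sides are primitive by Lemma \ref{lem:primitive}. They lie in the same morphism complex, so they agree up to sign. Move (iii) is an adjunction identity, and both sides are again primitive. Move (iv) is the interchange law, which holds up to a Koszul sign.
\end{proof}

\section{The involution}\label{s:inv}

\subsection{Definition}

The automorphism $\tau$ exchanges the labels $0$ and $N$. Let $w_m=s_{m+1}s_{m+3}\cdots s_{2k-1}\colon\tau(\ww_m)\to\ww_m$. For $Y\colon\ww_m\to\ww_{m'}$, put
\[
\Phi(Y)=w_{m'}\,\tau(Y)\,w_m^{-1}.
\]
This is a $2$-functor. Since $w_m\tau(w_m)\cong\one$, Lemma \ref{lem:inner} gives a natural isomorphism $\eta\colon\Phi^2\cong\mathrm{id}$ compatible with composition.

For each letter $T$, choose an isomorphism of complexes $\phi_T\colon\Phi\br T\to\br T$. For caps and cups it exists by Lemma \ref{lem:lift}, since $\Phi\br T$ is another lift of $T$. For crossings use \eqref{eq:BER}, with the overall sign chosen so that it restricts on the last term to the isomorphism for the last resolution. Extend $\phi$ multiplicatively to all diagrams. We obtain chain automorphisms
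\[
f\longmapsto f^\dagger=\phi_{T'}\circ\Phi(f)\circ\phi_T^{-1}
\]
of the complexes $\Hom(\br T,\br{T'})$, compatible with both kinds of composition.

By Lemmas \ref{lem:ranks}(3) and \ref{lem:primitive}(1), the only degree zero chain automorphisms of the bracket of a letter are $\pm1$. So $\phi_T\circ\Phi(\phi_T)=\pm\eta$ for letters, and hence for all diagrams. It follows that $\dagger$ squares to a scalar $\pm1$ on each morphism complex. The scalar is $+1$ as soon as some bidegree of the complex, or of its cohomology, has odd rank. In particular, $\dagger$ is an involution whenever a primitive class exists.

Let $D$ be a closed diagram, and let $\overline D$ be obtained by giving each crossing its last resolution. The top term of $\br D$ is a shift of $\br{\overline D}$, which is a shifted tensor power of $\A$. Its lowest degree has rank one. So $\dagger$ is an involution of $\br D$, and it multiplies the lowest class of the top term by a sign $\epsilon(D)=\epsilon(\overline D)$.

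\begin{defn}
The involution of $\br D$ is $\tau_D=\epsilon(D)\,\dagger$. It does not depend on the choices of the $\phi_T$.
\end{defn}

\subsection{Parity}

A primitive class is an eigenvector of $\dagger$. So the map of an elementary move between closed diagrams commutes with the involutions up to a sign and a homotopy. We call the move \emph{even} or \emph{odd} according to that sign.

\begin{lem}\label{lem:flat}
If $D$ is closed and crossingless with $r$ circles, then $\br D\cong(\qs^{-n^2}\A)^{\otimes r}$, and $\tau_D$ is transposition on each factor. Every elementary move between such diagrams induces a nonzero even map.
\end{lem}

\begin{proof}
Planar moves are isomorphisms. They preserve lowest classes, and so they are even. Use them to bring an innermost circle to the form $\cap_i\cup_i$, and apply Lemma \ref{lem:ranks}(1). The unit is an eigenvector of $\dagger$, and $\tau$ transposes Schur classes. The first assertion follows by induction. In particular, $\tau_D$ fixes the highest class too.

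Births preserve lowest classes and deaths preserve highest classes, so both are even. The lowest class of $\br D$ is thus induced by a system of disks in $\R^2\times[0,1]$ bounding $D$. A saddle that merges two circles turns this into another such system. These systems are unique up to isotopy, so by Proposition \ref{prop:movie} the saddle sends the lowest class to the lowest class. The same argument upside down shows that a splitting saddle sends the highest class to the highest class.
\end{proof}

\begin{lem}\label{lem:res}
Let $D'$ be a complete resolution of $D$ in which exactly $j$ crossings have their first resolution. On the corresponding summand of $\br D$, the involution $\tau_D$ acts as $(-1)^{\kappa j}\tau_{D'}$.
\end{lem}

\begin{proof}
The restriction is $\pm\tau_{D'}$, and the sign is $+$ for $j=0$. Two resolutions that differ at one crossing are joined by the saddle $\one\to X^{(n)}$. By Lemma \ref{lem:flat}, it is nonzero and commutes with their own involutions. By \eqref{eq:kappa}, it commutes with the restrictions of $\tau_D$ up to $(-1)^\kappa$.
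\end{proof}

\begin{prop}\label{prop:parity}
The move R2 and the negative R1 move have parity $\kappa$. All other elementary moves are even.
\end{prop}

\begin{proof}
We first show that the parity of a move $T\to T'$ does not depend on the closure. It suffices to show that $\epsilon(ATB)\,\epsilon(AT'B)$ is independent of $A$ and $B$. Since $\epsilon(D)=\epsilon(\overline D)$, we may assume that $A$, $B$, $T$ and $T'$ are crossingless. Any two crossingless diagrams with the same endpoints are joined by crossingless elementary moves, so we may assume that $T\to T'$ is one of these. By Lemma \ref{lem:flat}, the product of signs is then the $\dagger$-eigenvalue of the local map $\br T\to\br{T'}$. This proves the claim.

We now choose convenient closures, always with $A$ and $B$ crossingless. Morse moves are even by Lemma \ref{lem:flat}. A planar move is an isomorphism on top terms by Lemma \ref{lem:ranks}(3), so it is even.

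For R1, let $D$ have one crossing and $r$ components. Its oriented resolution has $r+1$ circles. If the crossing is negative, this is the first resolution. By Proposition \ref{prop:inv}, the cohomology of $\br D$ lies in homological degree $0$ and has highest $\qs$-degree $(r+1)n^2$. So its highest class is the highest class of the first resolution. That class has eigenvalue $(-1)^\kappa$ by Lemma \ref{lem:res}.

If the crossing is positive, the cohomology lies in homological degree $n$ and has lowest $\qs$-degree $-n-(r+1)n^2$. So its lowest class is the lowest class of the last resolution, which is fixed.

Finally, the total parity of a sequence of isotopy moves between two diagrams of an unlink depends only on those diagrams, since it can be read off from the lowest classes in cohomology. For R2, place $\cap_i$ above the move. The two crossings can then also be removed by one positive and one negative R1 move, so the parity is $\kappa$. For R3, one strand passes over both of the others, or under both, and those two end next to each other. Join their ends by a cap. Each side now reduces to the same crossingless diagram by planar moves, one R2 move, and one R1 move of the same sign. So R3 is even.
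\end{proof}

\subsection{Functoriality in the derived category}

For an oriented link $L$ with diagram $D$, define
\begin{equation}\label{eq:norm}
C(L)=\ts^{-nc_+}\,\qs^{\,n(n+1)c_+-n^2c_-}\,\ps^{\kappa c_-}\big(\br D,\tau_D\big)\in\mathcal D.
\end{equation}

\begin{thm}\label{thm:derived}
Part (2) of Theorem \ref{thm:main} holds.
\end{thm}

\begin{proof}
We cannot average chain maps over $G$, so we keep all representatives of a primitive class at once. Suppose that $\Hom(\br T,\br{T'})$ has a primitive class in bidegree $(d,j)$. Let $P(T,T')$ be the subcomplex of $\qs$-degree $j$ consisting of everything in homological degrees less than $d$ and the cycles in degree $d$. It is a bounded complex of free abelian groups, preserved by $\dagger$. Its projection to its cohomology $\Z$ is a quasi-isomorphism.

Given closures $D=ATB$ and $D'=AT'B$, let $\tau$ act on $P=P(T,T')$ by $\epsilon(D)\epsilon(D')\,\dagger$. Then both arrows in
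\begin{equation}\label{eq:roof}
H(P)\otimes\br D\ \xleftarrow{\ \sim\ }\ P\otimes\br D\ \xrightarrow{\ \mathrm{evaluation}\ }\ \br{D'}
\end{equation}
are strictly equivariant chain maps. After choosing a generator of $H(P)$, this is a morphism in $\mathcal D$ from a shift of $\br D$ to $\br{D'}$. Define the morphism of a movie by composing these.

Consider a movie move of kind (i), (ii) or (iii) in the proof of Proposition \ref{prop:movie}, from $T$ to $T'$. Let $P_1,\dots,P_r$ be the complexes of the elementary moves on one side. Their composite is primitive. Hence composition is an equivariant chain map
\[
P_r\otimes\dots\otimes P_1\longrightarrow P(T,T')
\]
that induces an isomorphism on cohomology. So each side equals, up to sign, the morphism \eqref{eq:roof} for $P(T,T')$. For kind (iv), both sides are given by evaluation on $P_1\otimes P_2\otimes\br D$, up to a Koszul sign.

It remains to find the degree. By Propositions \ref{prop:inv} and \ref{prop:parity}, the normalization \eqref{eq:norm} makes every isotopy move even and of bidegree zero. The Morse moves contribute $\qs^{-n^2\chi(\Sigma)}$. A change of orientation that lowers the writhe by $2\nu$ lowers $c_+$ by $\nu$ and raises $c_-$ by $\nu$. It therefore contributes $(\ts^n\qs^{-n(2n+1)}\ps^\kappa)^\nu$. Now \eqref{eq:euler} gives \eqref{eq:degree}.
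\end{proof}

\section{Comparison with spin link homology}\label{s:compare}

Let $\beta$ be a braid word on $m$ strands, with writhe $w$. In its unframed normalization, the complex of \cite{BER} is
\[
\qs^{n(n+1)w-mn^2}\,\ts^{-nw}\Hom\big(\one_{(n,\dots,n)},\mathsf R(\beta)\big);
\]
see the proof of \cite[Theorem 10.28]{BER}. By Lemma \ref{lem:foam} it is also the foam complex of the closed braid. In these conventions, the maps of \cite{ETW} make it a strict functor from oriented cobordisms to the homotopy category. This holds over $\Z$ \cite[Remark 4.21]{ETW}.

\begin{thm}\label{thm:compare}
Parts (1) and (3) of Theorem \ref{thm:main} hold.
\end{thm}

\begin{proof}
\emph{The complexes.} Present the closure of $\beta$ by the diagram $D$ with $m$ nested cups, then $\beta$ on the left $m$ strands, then $m$ nested caps. Let $V\colon\ww_0\to\ww_{2m}$ be the bracket of the nested cups. For a $1$-endomorphism $Y$ of the weight $(n,\dots,n)$ of length $m$, consider the natural map
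\[
b\colon\Hom(\one,Y)\longrightarrow\Hom\big(V,(Y\boxtimes\one)V\big),\qquad f\longmapsto(f\boxtimes\one)V.
\]

We claim that $b$ is bijective. In the foam category, regard $V$ as a web from its left $m$ legs to the rest of its boundary. It is then a row of trivalent vertices, each having an edge labeled $N$, followed by crossings with strands labeled $N$. Those crossings are invertible. So are the vertices, by the digon relation and the invertibility of saddles between edges labeled $N$. Gluing on an invertible web is fully faithful, and the claim follows from Lemma \ref{lem:foam}.

By adjunction we obtain
\[
\br D\cong(\qs^{-1}\ts)^{nc_-}\,\qs^{-mn^2}\Hom(\one,\mathsf R(\beta)).
\]
With \eqref{eq:norm}, the shifts agree with those above.

\emph{The involutions.} The map $b$ is compatible with $\Phi$, and the unit of the adjunction is an eigenvector of $\dagger$. So the two involutions agree up to one overall sign. The involution of \cite{BER} fixes the lowest class of the oriented resolution. That resolution is the first one at exactly the $c_-$ negative crossings. By Lemma \ref{lem:res}, $\tau_D$ multiplies the class by $(-1)^{\kappa c_-}$, and the factor $\ps^{\kappa c_-}$ in \eqref{eq:norm} cancels this sign. This proves (1).

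\emph{The maps.} We may isotope the ends of an oriented cobordism to closed braids. Hughes proves that it is then isotopic, relative to its boundary, to a cobordism whose regular levels are all closed braids \cite[Theorem 1]{Hu}; the isotopy is constructed in $\R^3\times[0,1]$ \cite[\S3]{Hu}. By \cite[\S2.2]{Hu}, such a cobordism is a composite of the following steps. We compare the two maps on each.

\emph{Braid relations.} Both maps are induced by local homotopy equivalences. These agree up to sign by Lemma \ref{lem:primitive}(1), and $b$ is natural.

\emph{Inserting a crossing by a band.} Both maps are induced by classes in $\Hom(\one,\mathsf R(\sigma_i^{\pm1}))$, whose cohomology is a shift of that of an unlink. By degree, both classes are multiples of the primitive class. Apply the band to the closure of the trivial braid, filled by standard disks. The result is a standard system of disks for the new unlink, which induces a lowest class in either theory. So both multiples are $\pm1$. Deleting a crossing is the same as inserting its inverse and applying R2.

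\emph{Birth or death of an innermost circle.} The innermost cup involves only strands to the right of $Y$, so it commutes with $Y$ by the interchange law. Under Lemma \ref{lem:ranks}(1), $b(f\boxtimes a)$ therefore corresponds to $a\otimes b(f)$ for $a\in\A$. In both theories, up to sign, the birth inserts $1\in\A$ and the death takes the coefficient of the point class.

\emph{Moving a crossing around the axis.} Let $Z=\mathsf R(\sigma_i^{\pm1})$. Up to sign, the foam map $\Hom(\one,ZY)\to\Hom(\one,YZ)$ is $f\mapsto Z^{-1}fZ$. Our movie slides $Z$ over the caps to a crossing $Z'$ on the right-hand strands, moves it down past $Y$, and slides it back under the cups by an equivalence $\gamma\colon Z'V\simeq ZV$. By Lemma \ref{lem:primitive}(1), the slide over the caps is determined up to sign by $\gamma$ and adjunction. So our map applies $Z^{-1}Z'$ to a morphism $V\to ZYV$ and then uses $\gamma$ at both ends. Since $Z'$ commutes with $f\boxtimes\one$, it sends $b(f)$ to $\pm b(Z^{-1}fZ)$.

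The maps thus agree up to sign. An oriented cobordism has $e(\Sigma)=0$, so its map is even by \eqref{eq:degree}. This proves (3).
\end{proof}

\section{Consequences}\label{s:cons}

\subsection{State surfaces}

A complete resolution of a diagram determines a \emph{state surface}, with one disk for each circle and one half-twisted band for each crossing. The resolution is \emph{adequate} if, at every crossing, its two arcs lie on different circles.

\begin{prop}\label{prop:adequate}
If the first resolution of a diagram of $L$ is adequate, then its state surface $L\to\varnothing$ induces a split surjection in $\mathcal D$. If the last resolution is adequate, then its state surface $\varnothing\to L$ induces a split injection.
\end{prop}

\begin{proof}
After planar moves, every crossing has the form $\sigma_i$. The band at this crossing is the saddle $\sigma_i\to\sigma_iU_i$ followed by the R1 move $\sigma_iU_i\to U_i$. It is primitive and has bidegree zero. Since $\End^0(\br{U_i})=\Z$, it is $\pm$ the projection of $\br{\sigma_i}$ onto its first term. Hence the state surface sends the highest class $z$ of the first resolution to $\pm1$.

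It remains to show that $z$ is a cycle. Keep one crossing and give all the others their first resolution. By adequacy, the result is a diagram of an unlink with one negative crossing. As in the proof of Proposition \ref{prop:parity}, $z$ represents the highest class of its cohomology. So every component of the differential kills $z$. Thus $\Z z$ is a $\tau$-invariant subcomplex, and it splits the map.

The second statement is dual. Write each crossing as $\sigma_i^{-1}$. The bands are then the inclusions of the last terms, and no component of the differential reaches the degree of the lowest class.
\end{proof}

\begin{example}\label{ex:trefoil}
Let $K$ be the closure of the two-strand braid $\sigma_1^3$. Its first and last resolutions are both adequate. The first state surface is a M\"obius band $\Sigma_M$, with $e(\Sigma_M)=6$ by \eqref{eq:euler}. For every $n$, the map $C(\Sigma_M)$ sends a class of homological degree $-3n$ and $\qs$-degree $3n(2n+1)$ to $\pm1$. This class has $\tau$-eigenvalue $(-1)^{\binom n2}$.
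\end{example}

\begin{cor}\label{cor:sign}
If $n$ is odd, the maps $C(\Sigma)$ cannot be rescaled by nonzero scalars to give a strict functor, even on rational homology.
\end{cor}

\begin{proof}
Follow $\Sigma_M\colon K\to\varnothing$ by the last state surface $\varnothing\to K$. By Proposition \ref{prop:adequate}, the composite $\Sigma$ induces a nonzero endomorphism $f$ of the rational homology of $K$. Its homological degree is $3n$, which is odd.

On the split link $K\sqcup K$, the cobordisms $\Sigma\sqcup\mathrm{id}$ and $\mathrm{id}\sqcup\Sigma$ commute up to isotopy. They induce $\pm f\otimes1$ and $\pm1\otimes f$. These maps anticommute by the Koszul rule, and their product is nonzero. Rescaling cannot make them commute.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Tate cohomology}\label{ss:Tate}

\begin{proof}[Proof of Theorem \ref{thm:Tate}]
Tate hypercohomology is a $2$-periodic cohomological functor on $\mathcal D$. Its values are finite, and they are modules over $\widehat H^0(G;\Z)=\F_2$. Cup product with the nonzero element of $\widehat H^1(G;\ps\Z)$ identifies the effect of $\ps$ with a shift by one, and the square of this element is the periodicity class. Signs act trivially over $\F_2$, so Theorem \ref{thm:derived} gives a strict functor.

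The difference $\dim\widehat H^0-\dim\widehat H^1$ is additive on exact triangles, by periodicity. Every $\Z[G]$-lattice is a sum of copies of $\Z$, $\ps\Z$ and $\Z[G]$. On these the difference is $1$, $-1$ and $0$, which are the traces of $\tau$. Applying this to the terms of $C(L)$ in each $\qs$-degree gives the stated Euler characteristic.

For the unknot, $C(L)=\qs^{-n^2}\A$ is the permutation module on the partitions in an $n\times n$ box. So $\widehat H^1=0$, and $\widehat H^0$ has a basis indexed by the self-conjugate partitions. Listing diagonal hook lengths identifies these with the subsets of $\{1,3,\dots,2n-1\}$. There are $2^n$ of them, and the graded dimension is $\prod_{i=1}^n(q^{2i-1}+q^{1-2i})$.
\end{proof}

\end{document}
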